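\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\fP}{\mathbf{P}}
\newcommand{\fQ}{\mathbf{Q}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pu}{\fP_{\mathrm{unif}}}
\newcommand{\Pp}{\fP_{\mathrm{planted}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LR}{\Psi_{\mathsf{LR}}}
\newcommand{\PAIR}{\Psi_{\mathsf{PAIR}}}
\newcommand{\COU}{\Psi_{\mathsf{COU}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Pigeonhole Proof of the Detection Rate\\ for Planted Satisfiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berthet proved that the number of clauses needed to detect a planted solution
in a random $k$-\textsf{SAT} formula on $n$ variables is of order $\sqrt n$.
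We give a short proof of this theorem. The $m$ clauses are paired by the
pigeonhole principle before their variables are fully revealed, which reduces
the problem to independent trials with three outcomes. One product then bounds
the error by $\exp(-c_k m^2/(m+n))$, both for the likelihood-ratio test and for
a polynomial-time test. The proof needs no variance computation, occupancy
estimate or passage to the limit.
\end{abstract}

\tableofcontents

\section*{Introduction}

This paper concerns the following testing problem. An observer receives a
$k$-\textsf{SAT} formula with $m$ clauses on $n$ variables, and must tell
whether the clauses were drawn uniformly, or drawn among those satisfied by a
hidden assignment. The main result of \cite{Ber15} is that the optimal sample
size is of order $\sqrt n$: the likelihood-ratio test succeeds above a large
multiple of $\sqrt n$, and every test fails below a small multiple. A
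polynomial-time test attains the same rate.

The signal comes from repeated variables, since planting makes two occurrences
of a variable slightly more likely to have the same sign. The difficulty is that
the repetitions are random in number and depend on one another. In
\cite{Ber15}, their number is controlled by an asymptotic computation of its
mean and variance. This is combined with a conditional first moment for the
number of solutions, the inequalities of Hoeffding and Markov, and monotonicity
in $m$. One can shorten that proof by comparing the likelihood-ratio test with
the efficient test of the same paper, but the occupancy estimate and Hoeffding's
inequality remain.

The problem is also related to uniformity testing, because the first literals of
the clauses form a sample from a uniform or a perturbed uniform law on $2n$
points. Tests based on coincidences go back to \cite{GolRon00,Pan08}. The
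collision count is analyzed in \cite{DGPP16} through the variance of a sum over
overlapping pairs. Exponentially small errors are obtained in \cite{HuaMey13} by
large deviations, and in \cite{DGPP17} by stochastic domination, strong
convexity and versions of McDiarmid's inequality. More general planted models
are treated in \cite{FPV13,FPV14}.

Our proof never counts the repetitions. We first reveal the index of the first
variable of each clause only modulo $\lfloor m/2\rfloor$. Whatever these
residues are, they yield at least $m/4$ disjoint pairs of clauses with equal
residues. When the rest is revealed, the pairs behave independently, and each
shows a repetition with probability of order $m/(m+n)$. Their likelihood ratio
is an explicit product, and the mean of its square root bounds the error. This
one computation covers all sample sizes. It also gives an efficient test and
both results of \cite{Ber15} on the number of solutions.

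The pairing is our contribution, and we know of no earlier use of it for this
problem. The formula for the likelihood ratio, the comparison of the signs of
first literals, and the idea of the lower bound all come from \cite{Ber15}. The
square-root bound is the classical one based on the Bhattacharyya affinity
\cite{Bha43}. Sorting samples into buckets and combining two from one bucket, at
the price of squaring a bias, is familiar from the algorithm of \cite{BKW03} for
noisy parities. The order $m^2/(m+n)$ of our exponent could also be deduced from
\cite{DGPP17}, so it is the proof that we claim as new.

Section~\ref{SEC:pdesc} sets up the problem, and Section~\ref{SEC:opt} proves
the main theorem and the matching lower bound. Efficient tests are discussed in
Section~\ref{SEC:poly}, and other plantings in Section~\ref{SEC:alt}.

\subsection*{Notations for $k$-\textsf{SAT} formulas}

Throughout, $n\ge k\ge2$ and $m\ge2$. A clause is the disjunction of an ordered
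list of $k$ literals on distinct variables among $x_1,\dots,x_n$. Its first
literal is the \emph{leading literal}, and the variable of that literal is the
\emph{leading variable}. A formula $\phi$ is the conjunction of an ordered list
of $m$ clauses, and $Z=Z(\phi)$ counts the $x\in\{0,1\}^n$ that satisfy it. We
write $\wedge$ and $\vee$ for the minimum and maximum of two numbers, and set
\[
\theta=\frac1{2^k-1}\,,\qquad
\kappa=\frac{\theta^4}{72}\cdot\frac{m^2}{m+n}\,.
\]

\section{Problem description}
\label{SEC:pdesc}

Under $\Pu$, the clauses are independent and uniform. Under $\fP_x$, they are
independent and uniform among the clauses that $x$ satisfies. The hypotheses are
\[
H_0:\ \phi\sim\Pu\,,\qquad
H_1:\ \phi\sim\Pp=2^{-n}\sum_{x\in\{0,1\}^n}\fP_x\,.
\]
A test $\Psi$ maps formulas to $\{0,1\}$. Its \emph{risk} is the sum of its two
error probabilities,
\[
R(\Psi)=\Pu(\Psi=1)+\Pp(\Psi=0)\,.
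\]
Expectations without a subscript are taken under $\Pu$.

The only fact about tests that we need is the Neyman--Pearson lemma in its
simplest form. If $\fQ$ has density $\Lambda$ with respect to $\fP$ on a finite
set, then every test satisfies
\begin{equation}
\label{EQN:np}
\fP(\Psi=1)+\fQ(\Psi=0)=\E_{\fP}[\Psi+(1-\Psi)\Lambda]\ge\E_{\fP}[1\wedge\Lambda]\,,
\end{equation}
with equality for $\Psi=\one\{\Lambda>1\}$.

\section{Optimal testing}
\label{SEC:opt}

\subsection{Likelihood-ratio test}

The following statement contains \cite[Theorem~2.1]{Ber15}, and makes its
constant and its range of validity explicit.

\begin{theorem}
\label{THM:upper}
The likelihood-ratio test is $\LR=\one\{Z>\E[Z]\}$, and
\[
R(\LR)\le e^{-\kappa}\,.
\]
In particular, let $\delta\in(0,1)$ and
$\bar C=12\,(2^k-1)^2\sqrt{\log(1/\delta)}$. If $n\ge\bar C^2$ and
$m\ge\bar C\sqrt n$, then
\[
\Pu(\LR=1)\vee\Pp(\LR=0)\le\delta\,.
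\]
\end{theorem}

\begin{proof}
The ratio $\fP_x(\phi)/\Pu(\phi)$ is $(1-2^{-k})^{-m}$ if $x$ satisfies $\phi$,
and $0$ otherwise. So $L=\Pp/\Pu$ is proportional to $Z$, and as $\E[L]=1$,
\[
L=\frac{Z}{2^n(1-2^{-k})^m}=\frac{Z}{\E[Z]}\,.
\]
By \eqref{EQN:np}, $\LR$ minimizes the risk. It is therefore enough to find one
test with risk at most $e^{-\kappa}$.

\medskip\noindent\emph{The pairs.}
Let $r=\lfloor m/2\rfloor$. Color each clause by the index of its leading
variable modulo $r$, and let $c$ be the list of the $m$ colors. Within each
color, pair the first clause with the second, the third with the fourth, and so
on. The pairing depends only on $c$. At most one clause of each color is left
over, so there are at least $(m-r)/2$ pairs. Let $Y_j=1$ if the two leading
literals of pair $j$ are equal, $Y_j=-1$ if they are opposite, and $Y_j=0$ if
their variables differ.

\medskip\noindent\emph{Their law.}
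Under $\Pu$, a leading literal has a uniform variable and an independent fair
sign. Under $\fP_x$, its variable is still uniform, and independently it is true
at $x$ with probability $2^{k-1}/(2^k-1)=(1+\theta)/2$. Two leading literals on
the same variable are then equal with probability
$\big(\frac{1+\theta}2\big)^2+\big(\frac{1-\theta}2\big)^2=\frac{1+\theta^2}2$.

Thus $c$ has the same law under $\Pu$ and $\fP_x$. Given $c$, under either law,
the clauses remain independent, and each leading variable is uniform in its
residue class. The pairs being disjoint, the $Y_j$ are independent given $c$,
with
\[
\Pu(Y_j=\pm1\mid c)=\frac{p_j}2\,,\qquad
\fP_x(Y_j=\pm1\mid c)=\frac{p_j}2\,(1\pm\theta^2)\,,
\]
where $1/p_j\le\lceil n/r\rceil\le(m+n)/r$ is the size of the residue class of
pair $j$. Since $m/3\le r\le m/2$, we have for every $c$
\begin{equation}
\label{EQN:sum}
\sum_jp_j\ge\frac{m-r}2\cdot\frac r{m+n}\ge\frac{m^2}{9(m+n)}\,.
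\end{equation}

\medskip\noindent\emph{The risk.}
For every $x$, the law of $(c,Y)$ under $\fP_x$ therefore has density
\[
\Lambda=\prod_j(1+\theta^2Y_j)
\]
with respect to its law under $\Pu$. This does not depend on $x$, so it is also
the density under $\Pp$. Let $\PAIR=\one\{\Lambda>1\}$. By \eqref{EQN:np},
independence given $c$, and \eqref{EQN:sum},
\begin{equation}
\label{EQN:main}
R(\PAIR)=\E[1\wedge\Lambda]\le\E\big[\sqrt\Lambda\big]
=\E\prod_j\big(1-(1-\rho)p_j\big)\le e^{-\kappa}\,.
\end{equation}
Here $\rho=\frac12\big(\sqrt{1+\theta^2}+\sqrt{1-\theta^2}\big)$, and we used
$1-\rho\ge\theta^4/8$, which follows from
$\rho^2=\frac12\big(1+\sqrt{1-\theta^4}\big)\le1-\theta^4/4$.

Finally, if $n\ge\bar C^2$ and $m\ge\bar C\sqrt n$, then
$(m+n)/m^2\le2/\bar C^2$, and so $\kappa\ge\log(1/\delta)$.
\end{proof}

The number of colors matters. With one color per variable, every pair is a
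repetition, but the number of pairs has to be estimated. With a single color,
the number of pairs is known, but only about $m/(2n)$ repetitions are expected
among them. With $m/2$ colors, the pairs are guaranteed to exist, and for
$m\le n$ the expected number of repetitions among them has the right order
$m^2/n$.

In \cite{Ber15}, the theorem is deduced from the fact that $Z$ is typically far
below its mean. Here that fact is a consequence of the theorem.

\begin{corollary}
\label{COR:Z}
Under $\Pu$, we have $Z<e^{-\kappa/2}\,\E[Z]$ with probability at least
$1-e^{-\kappa/2}$.
\end{corollary}

\begin{proof}
We have
$e^{-\kappa/2}\,\Pu(L\ge e^{-\kappa/2})\le\E[1\wedge L]=R(\LR)\le e^{-\kappa}$.
\end{proof}

For $m=C\sqrt n$ and $n\ge C^2$, we have $\kappa/2\ge\theta^4C^2/288$. This
gives \cite[Lemma~2.2]{Ber15}, with a failure probability exponentially small in
$C^2$ in place of $O(1/C^2)$. For $m=\Delta n$ it gives
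\cite[Lemma~2.3]{Ber15}, which separates the quenched and annealed averages at
every density, with the explicit gap
$c_{k,\Delta}=\theta^4\Delta^2/(144(1+\Delta))$.

\subsection{Information-theoretic lower bound}

The converse is \cite[Theorem~2.4]{Ber15}. We include Berthet's argument,
shortened by \eqref{EQN:np} and a union bound. It does not require $m$ or $n$ to
be large.

\begin{theorem}
\label{THM:lower}
Let $\nu\in(0,1/2)$ and $m\le2\sqrt{\nu n}/k$. Every test $\Psi$ satisfies
\[
\Pu(\Psi=1)\vee\Pp(\Psi=0)\ge\frac12-\nu\,.
\]
\end{theorem}

\begin{proof}
Let $F$ be the event that the clauses have pairwise disjoint sets of variables.
On $F$, we have $Z=(2^k-1)^m2^{n-km}$, so $L=1$. Two uniform clauses share a
variable with probability at most $k^2/n$. Hence, by \eqref{EQN:np},
\[
R(\Psi)\ge\E[1\wedge L]\ge\Pu(F)\ge1-\binom m2\frac{k^2}n\ge1-2\nu\,.
\]
The larger of the two errors is at least $R(\Psi)/2$.
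\end{proof}

Theorems~\ref{THM:upper} and~\ref{THM:lower} together establish the optimal rate
$m^*=\sqrt n$. Nothing in the rest of the paper is needed for this result.

\section{Polynomial-time testing}
\label{SEC:poly}

\subsection{Pairing test}

The test $\LR$ is defined by the number of solutions, which is hard to compute.
The test to which we compared it is efficient, so reaching the optimal rate in
polynomial time takes no further analysis.

\begin{theorem}
\label{THM:pair}
The test $\PAIR$ can be computed in polynomial time, in one pass over the
formula. For every $x\in\{0,1\}^n$,
\[
\Pu(\PAIR=1)+\fP_x(\PAIR=0)\le e^{-\kappa}\,.
\]
In particular, both errors are at most $\delta$ when $n\ge\bar C^2$ and
$m\ge\bar C\sqrt n$.
\end{theorem}

\begin{proof}
The bound is \eqref{EQN:main}, since $(c,Y)$ has the same law under $\fP_x$ and
$\Pp$. To compute the test, read the clauses in order and store at most one
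unpaired leading literal per color. Count the numbers $a$ and $b$ of pairs with
$Y_j=1$ and $Y_j=-1$, and compare the rational number
$(1+\theta^2)^a(1-\theta^2)^b$ with $1$.
\end{proof}

\subsection{Variable coupling test}

The efficient test of \cite{Ber15} is a different one, and we also recover its
guarantee. Let $T$ count the variables that lead at least two clauses, and let
$P$ count those among them whose first two leading occurrences have the same
sign. With $\varepsilon=\theta^2/4$, the test is
$\COU=\one\{P>(1/2+\varepsilon)T\}$.

\begin{proposition}
\label{PRO:cou}
Let $\delta\in(0,1)$ and $C=\varepsilon^{-1}\sqrt{2\log(2/\delta)}$. If $n$ is
large enough in terms of $k$ and $\delta$, and $m\ge C\sqrt n$, then both errors
of $\COU$ are at most $\delta$.
\end{proposition}

This is \cite[Theorem~3.1]{Ber15}, where the constant is
$C\vee\sqrt{1024/\delta}$. The condition that $n$ be large does not appear in
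that statement, but it is used in the proof there and cannot be dropped. Indeed,
for $m>n$, the event $P=T\ge1$ has probability at least $2^{-n}$ under $\Pu$.
The proposition is proved in Appendix~\ref{SEC:app}.

\section{Alternative choices for planting distributions}
\label{SEC:alt}

The pairing argument uses only one biased sign in each clause, so it extends to
the model of \cite{FPV13}. There the variables of a planted clause are uniform,
and the truth values $y\in\{\pm1\}^k$ of its literals at $x$ are drawn from an
arbitrary law $Q$, independently of the variables. Fix a set $S$ of $d\ge1$
positions, and let $\beta=\E_Q\prod_{i\in S}y_i$.

Replace the leading variable by the tuple of variables in the positions of $S$,
and number these tuples from $1$ to $N\le n^d$. Replace the leading sign by the
product of the signs in those positions. Two clauses with the same tuple have
the same product with probability $1/2$ under $\Pu$, and $(1+\beta^2)/2$ under
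planting. The derivation of \eqref{EQN:main} then applies with $(N,\beta)$ in
place of $(n,\theta)$, and gives a test with risk at most
\[
\exp\Big(-\frac{\beta^4m^2}{72(m+n^d)}\Big)\,.
\]
When $\beta\ne0$, detection is thus possible with $O(n^{d/2})$ clauses, the
scale known from \cite{FPV13,FPV14}. For example, planting a not-all-equal
solution gives $d=2$ and $\beta=-1/(2^{k-1}-1)$, so linearly many clauses
suffice.

\appendix

\section{Proof of Proposition~\ref{PRO:cou}}
\label{SEC:app}

We keep the first step of Berthet's proof, and replace the variance estimate by
a standard Poissonization. Given the leading variables, $P$ is binomial with $T$
trials. Its success probability is $1/2$ under $\Pu$, and
$(1+\theta^2)/2=1/2+2\varepsilon$ under each $\fP_x$. By Hoeffding's inequality
\cite{Hoe63}, such a variable deviates from its mean by at least
$\varepsilon T$ in a given direction with probability at most $z^T$, where
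$z=e^{-2\varepsilon^2}$. As $T$ has the same law under both hypotheses, each
error is at most $\E[z^T]$.

Extend the leading variables to an infinite i.i.d.\ sequence, and let $T_\ell$
be the value of $T$ for its first $\ell$ terms. Let $M$ be an independent
Poisson variable with mean $\lambda n$, where $\lambda=3C/(4\sqrt n)$. The
numbers of occurrences of the $n$ variables among the first $M$ terms are
independent and Poisson with mean $\lambda$. So $T_M$ is binomial with
parameters $n$ and $q=1-(1+\lambda)e^{-\lambda}$. As $T_\ell$ is nondecreasing
in $\ell$, we have for all $m\ge C\sqrt n$
\[
\E[z^{T_m}]\le\big(1-(1-z)q\big)^n+\fP(M>C\sqrt n)\,.
\]
The right side does not depend on $m$. As $n\to\infty$, its last term tends to
$0$ by Chebyshev's inequality, and $nq\to9C^2/32$. Since $\varepsilon\le1/36$,
we have $1-z\ge2\varepsilon^2-2\varepsilon^4\ge16\varepsilon^2/9$. The limit of
the right side is therefore at most $e^{-\varepsilon^2C^2/2}=\delta/2$, which
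proves the proposition. \qed

\begin{thebibliography}{DGPP17}

\bibitem[Ber15]{Ber15}
Q.~Berthet, \emph{Optimal testing for planted satisfiability problems},
Electron. J. Stat. \textbf{9} (2015), 298--317. arXiv:1401.2205.

\bibitem[Bha43]{Bha43}
A.~Bhattacharyya, \emph{On a measure of divergence between two statistical
populations defined by their probability distributions}, Bull. Calcutta Math.
Soc. \textbf{35} (1943), 99--109.

\bibitem[BKW03]{BKW03}
A.~Blum, A.~Kalai and H.~Wasserman, \emph{Noise-tolerant learning, the parity
problem, and the statistical query model}, J. ACM \textbf{50} (2003), 506--519.

\bibitem[DGPP16]{DGPP16}
I.~Diakonikolas, T.~Gouleakis, J.~Peebles and E.~Price, \emph{Collision-based
testers are optimal for uniformity and closeness}, arXiv:1611.03579 (2016).

\bibitem[DGPP17]{DGPP17}
I.~Diakonikolas, T.~Gouleakis, J.~Peebles and E.~Price, \emph{Optimal identity
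testing with high probability}, arXiv:1708.02728 (2017).

\bibitem[FPV13]{FPV13}
V.~Feldman, W.~Perkins and S.~Vempala, \emph{On the complexity of random
satisfiability problems with planted solutions}, arXiv:1311.4821 (2013).

\bibitem[FPV14]{FPV14}
V.~Feldman, W.~Perkins and S.~Vempala, \emph{Subsampled power iteration: a
unified algorithm for block models and planted CSP's}, arXiv:1407.2774 (2014).

\bibitem[GR00]{GolRon00}
O.~Goldreich and D.~Ron, \emph{On testing expansion in bounded-degree graphs},
Electronic Colloquium on Computational Complexity, TR00-020 (2000).

\bibitem[HM13]{HuaMey13}
D.~Huang and S.~Meyn, \emph{Generalized error exponents for small sample
universal hypothesis testing}, IEEE Trans. Inform. Theory \textbf{59} (2013).
arXiv:1204.1563.

\bibitem[Hoe63]{Hoe63}
W.~Hoeffding, \emph{Probability inequalities for sums of bounded random
variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

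\bibitem[Pan08]{Pan08}
L.~Paninski, \emph{A coincidence-based test for uniformity given very sparsely
sampled discrete data}, IEEE Trans. Inform. Theory \textbf{54} (2008),
4750--4755.

\end{thebibliography}

\end{document}
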